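\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Cond}{Condition}
\newtheorem{Ex}{Example}[section]

\title{Improper estimation for autoregressive models\\ below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a law on token sequences of length $H$, when an autoregressive linear model holds only approximately. Performance is measured by the factor by which the squared Hellinger error exceeds that of the best model in the class. For polynomial-time estimators that must return a member of the class, the optimal factor is known to be of order $\sqrt H$. Whether this barrier also applies to improper estimators was left open. We show that it does not. For every integer $K\ge1$ and every finite vocabulary, a stagewise calibrated (SC) estimator attains the factor $O(1+\sqrt H/K)$, in time $(2d)^{O(K)}$ times a fixed polynomial, where $d$ is the parameter dimension. Hence, any prescribed fraction of $\sqrt H$ is attainable in polynomial time for large $H$, and a constant factor is attainable with $K$ of order $\sqrt H$. The best previous trade-off gave the factor $H/K$, for binary tokens only. We also show that the order $\sqrt H/K$ is sharp for the moment conditions that define the estimator.
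\end{abstract}

\section{Introduction}\label{sec:intro}

Autoregressive models specify the law of a sequence through the conditional distribution of each token given the preceding ones. They are the standard tool in language modelling and imitation learning. They are fitted one token at a time but used to generate whole sequences, so small errors may build up with the sequence length $H$ (Ross and Bagnell \cite{ross}). If the model is correctly specified, maximum likelihood avoids this build-up, as measured by the Hellinger distance between sequence laws (Foster \textit{et al.}\ \cite{foster}).

Under misspecification, the situation is different. Rohatgi \textit{et al.}\ \cite{rohatgi} showed that likelihood fitting can multiply the best attainable squared Hellinger error by a factor of order $H$. They asked how small this factor can be made by an efficient algorithm, and proposed autoregressive linear models as the test case. Jiang \textit{et al.}\ \cite{jiang} answered the question for binary tokens and \emph{proper} estimators, that is, those returning a member of the model class. The optimal factor is then of order $\sqrt H$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. They left open the case of unrestricted, or \emph{improper}, estimators, which may return any law that is efficiently samplable. No polynomial-time estimator of either kind was known to improve on their factor, uniformly in the dimension.

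We show that improper estimators do improve on it. More specifically, we obtain the factor $O(1+\sqrt H/K)$ at a cost that is exponential only in the tuning parameter $K$, for any vocabulary. Thus, no positive multiple of $\sqrt H$ is a lower bound for polynomial-time estimation. The argument rests on an oracle inequality that holds for every model with bounded logits: two next-token moment conditions per competitor suffice to control the error of the whole sequence law.

Section \ref{sec:existing} recalls the estimators that ours is to be compared with. The oracle inequality, the SC estimator and the sharpness result are stated in Section \ref{sec:improper}. Section \ref{sec:examples} works out the consequences in two parameter regimes, and Section \ref{sec:conclusion} discusses what remains open. The proofs are collected in the Appendix.

We now fix the framework. Let $\A$ be a vocabulary of $A\ge2$ tokens. A trajectory $(x,a_1,\ldots,a_H)$ consists of a context $x$ and $H$ tokens, and its prefix at step $h$ is $s_h=(x,a_1,\ldots,a_{h-1})$. The data are independent trajectories from an arbitrary law $P$, whose context marginal is denoted by $\mu$. A \emph{policy} $p$ assigns to every prefix $s$ a distribution $p(\cdot|s)$ on $\A$ with positive entries. It induces the law $P_p$, under which $x\sim\mu$ and $a_h\sim p(\cdot|s_h)$. For two laws with densities $f$ and $f'$, we write
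\[
\hel^2=\int(\sqrt f-\sqrt{f'})^2\in[0,2]
\]
for their squared Hellinger distance. Given a known feature map $\phi$ with values in $\R^d$, the autoregressive linear model consists of the policies
\[
\pi_\theta(a|s)\propto\exp\ip{\theta}{\phi(s,a)},\qquad\theta\in\Theta.
\]
We assume that, for known $\rho\ge1$ and $B\ge1$,
\begin{equation}\label{eq:bounds}
\|\phi(s,a)\|\le1,\qquad\|\theta\|\le\rho,\qquad|\ip{\theta}{\phi(s,a)}|\le B
\end{equation}
for all $s$, $a$ and $\theta\in\Theta$. Nothing else is required of $\Theta$. After rescaling, the normalisation in \cite{jiang}, which is that of the lower bound in \cite{rohatgi}, corresponds to $\rho=d$ and $B=1$. An estimator $\hat p$ has \emph{approximation factor} $C_{\mathrm{apx}}$ if, with probability at least $1-\delta$,
\begin{equation}\label{eq:goal}
\hel^2(P,P_{\hat p})\le C_{\mathrm{apx}}\OPT+\varepsilon,\qquad\OPT=\inf_{\theta\in\Theta}\hel^2(P,P_{\pi_\theta}),
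\end{equation}
where $\varepsilon,\delta\in(0,1)$ are prescribed. Running times count arithmetic operations and evaluations of $\exp$, $\log$ and $\phi$. The letters $c$ and $C$ denote positive constants that depend only on $B$, and may change from line to line.

\section{Existing estimators}\label{sec:existing}

\subsection{Maximum likelihood (ML) estimator}

For convex $\Theta$, ML estimation is a convex problem. Its weakness is that a set of trajectories with probability $\eta$ contributes at most $2\eta$ to the squared Hellinger distance, but may contribute $\eta H$ to the log-likelihood. Rohatgi \textit{et al.}\ \cite{rohatgi} show that robustified versions of ML attain a factor of order $H$, up to logarithms, and that this order cannot be improved for next-token objectives over the model class. Xu \textit{et al.}\ \cite{xu} give oracle inequalities relative to the best Kullback--Leibler error, which may be much larger than $\OPT$.

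\subsection{Robust estimators}

\subsubsection{The $\rho$-estimator and its kernel relaxation}

The $\rho$-estimator of Baraud \textit{et al.}\ \cite{baraud} has a constant approximation factor, but requires the solution of a non-convex min--max problem. For binary tokens, Rohatgi \textit{et al.}\ \cite{rohatgi} relax this problem by the kernel method of Shalev-Shwartz \textit{et al.}\ \cite{sss}. The result is an improper estimator with factor of order $\lceil H/K\rceil$, which runs in polynomial time for each fixed $K$. To reach the order $\sqrt H$ in this way, $K$ must grow like $\sqrt H$. They also show that, under a noisy parity assumption, no polynomial-time estimator has a factor of order $\exp\{(\log\max(d,H))^{1-\alpha}\}$, for any $\alpha>0$.

\subsubsection{Filtered gradient estimator}

Jiang \textit{et al.}\ \cite{jiang} down-weight trajectories until their scores satisfy a second moment bound, as in robust mean estimation (Diakonikolas \textit{et al.}\ \cite{dkklms}). For binary tokens, $\rho=d$ and $B=1$, they obtain a proper polynomial-time estimator with factor $O(\min\{d,\sqrt H\})$. Their Theorem 2 is a converse. If $\mathrm{NP}\not\subseteq\mathrm{BPP}$, there are universal constants $c_0,\varepsilon_0>0$ and $C_0$ such that, for every $H=C_0m^2$ with $m\ge2$, no proper estimator with running time polynomial in $d$ satisfies \eqref{eq:goal} on all instances with
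\begin{equation}\label{eq:barrier}
C_{\mathrm{apx}}=c_0\sqrt H,\qquad\varepsilon=\varepsilon_0,\qquad\delta=1/10.
\end{equation}
The same holds for estimators that return a context-independent mixture of models in the class.

\section{Improper estimators}\label{sec:improper}

Like Jiang \textit{et al.}\ \cite{jiang}, we control the badly modelled trajectories through the second moment of a score. However, we do not remove these trajectories. Instead, we enlarge the fitted policy until it predicts that second moment correctly. An improper fit can also treat prefixes differently according to how strongly it has disagreed with a competitor so far. This is what takes the factor below $\sqrt H$.

\subsection{Calibration conditions}\label{subsec:calibration}

For a policy $p$ and a scalar or vector valued function $g(s,a)$, define the residual of a trajectory by
\[
R_p(g)=\sum_{h=1}^H\Bigl(g(s_h,a_h)-\sum_{a\in\A}p(a|s_h)g(s_h,a)\Bigr).
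\]
It has mean zero under $P_p$. Conditions of the form $\E_PR_p(g)\approx0$ are instances of outcome indistinguishability (Dwork \textit{et al.}\ \cite{dwork}). We need two of them for each competitor.

Fix a policy $p$ and a competitor $\pi(a|s)\propto\exp z(s,a)$ with $|z|\le B$. In this subsection, $z$ need not be linear. Let $\ell(s,a)$ be the point of $[-2B-1,2B+1]$ that is closest to $\log(Ap(a|s))$, and put
\begin{align*}
\Delta(s,a)&=z(s,a)-\ell(s,a),&
\xi(s,a)&=\Delta(s,a)-\sum_{a'\in\A}p(a'|s)\Delta(s,a'),\\
\nu(a|s)&=\tfrac12\bigl(p(a|s)+1/A\bigr),&
v(s)&=\Var_{a\sim\nu(\cdot|s)}\Delta(s,a).
\end{align*}
Here, $\xi$ is the score of $p$ in the direction of $\pi$, and $v$ measures the disagreement between the two policies at $s$. We have $v\le\bar v$, where $\bar v=(3B+1)^2$. The accumulated disagreement along a trajectory is $V_h=\sum_{j\le h}v(s_j)$, with $V_0=0$. We damp the score by a function of this quantity.

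\begin{Cond}\label{cond:weight}
The function $w:[0,H\bar v]\to[0,1]$ and the number $b\ge\sqrt{\bar v}$ satisfy
\[
w(V)\ge\tfrac12\quad\text{for }V\le1,\qquad w(V)\le(b^2/V)^2\quad\text{for }V>0.
\]
\end{Cond}

Given such a function, define
\begin{equation}\label{eq:g}
W_h=w(V_{h-1}),\qquad Z_h=\sum_{j\le h}W_j\xi(s_j,a_j),\qquad g(s_h,a)=Z_{h-1}+W_h\xi(s_h,a).
\end{equation}
Both $W_h$ and $Z_{h-1}$ are determined by $s_h$, so $g$ is a function of the prefix and the next token.

\begin{Theorem}\label{theo:oracle}
Assume Condition \ref{cond:weight}, and let $\zeta\ge0$. If $\E_PR_p(g)\le\zeta$ and $\E_PR_p(g^2)\le\zeta$, then
\[
\hel^2(P,P_p)\le C_1\bigl(b\,\hel^2(P,P_\pi)+\zeta\bigr),
\]
where $C_1\ge1$ depends only on $B$.
\end{Theorem}

We prove this in Appendix \ref{app:oracle}. The roles of the two conditions are as follows. Under $P_\pi$, the score $Z_H$ has a positive drift, which the first condition says is cancelled under $P$. Only the misspecified part of $P$, of size $\eta=\hel^2(P,P_\pi)$, can cancel it. The damping limits the accumulated variance to order $b^2$. By the second condition, that part therefore shifts the mean of $Z_H$ by order $b\eta$, rather than $b^2\eta$.

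The indicator function of $[0,1]$ satisfies Condition \ref{cond:weight} with $b=\sqrt{\bar v}$, and gives a factor that is free of $H$. The difficulty is to enforce the two conditions for all $\theta$ at once. This becomes tractable when $w$ is a polynomial of low degree.

\subsection{Stagewise calibrated estimator (SC)}\label{subsec:sc}

Fix an integer $K\ge1$. For a policy $p$, with $\ell$ and $\nu$ as above, define vectors in $\R^{d+1}$ by
\[
\psi(s,a)=\frac1{\sqrt2}\Bigl(\phi(s,a),-\frac{\ell(s,a)}{2B+1}\Bigr),\qquad
\bar\psi(s,a)=\psi(s,a)-\sum_{a'\in\A}p(a'|s)\psi(s,a').
\]
Let $\Sigma(s)$ be the covariance matrix of $\psi(s,a)$ under $a\sim\nu(\cdot|s)$, and let $S_h=H^{-1}\sum_{i<h}\Sigma(s_i)$. Regarding matrices as vectors with the Frobenius inner product, set
\begin{align}
\Xi(s_h,a)&=\bigoplus_{j=0}^{2K-2}S_h^{\otimes j}\otimes\bar\psi(s_h,a),\nonumber\\
G(s_h,a)&=\sum_{i<h}\Xi(s_i,a_i)+\Xi(s_h,a),\label{eq:features}\\
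\Phi_p(s_h,a)&=\frac1{\sqrt2}\Bigl(\frac{G(s_h,a)}{L},\frac{G(s_h,a)^{\otimes2}}{L^2}\Bigr),\qquad L=H\sqrt{8K}.\nonumber
\end{align}
Since $\|\psi\|\le1$, we have $\|\bar\psi\|\le2$ and $\|\Sigma(s)\|\le\operatorname{tr}\Sigma(s)\le1$. It follows that $\|S_h\|\le1$, $\|G\|\le L$ and $\|\Phi_p\|\le1$. None of these quantities involves $\theta$.

The SC estimator approximately solves the estimating equation
\begin{equation}\label{eq:esteq}
m(p):=\E_PR_p(\Phi_p)=0.
\end{equation}
It does so in stages, each of which holds the previous fit fixed and corrects it. Put
\begin{gather}
r=\sqrt2(\rho+2B+1),\qquad U=(6r^2)^{2K},\qquad\gamma=\frac{\varepsilon}{6C_1L^2U^2},\nonumber\\
T=\Bigl\lceil\frac{H^2\log A}{\gamma^2}\Bigr\rceil,\qquad
n=\Bigl\lceil\frac{32H^2}{\gamma^2}\log\frac{e(T+1)}{\delta}\Bigr\rceil.\label{eq:tuning}
\end{gather}
Start from the uniform policy $p_0$, and repeat the following for $t=0,\ldots,T$.
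\begin{enumerate}
\item Draw $n$ new trajectories, and let $\hat m_t$ be the average of $R_{p_t}(\Phi_{p_t})$ over them.
\item If $\|\hat m_t\|\le3\gamma$, stop and return $\hat p=p_t$.
\item Otherwise, define $p_{t+1}(a|s)\propto p_t(a|s)\exp\{\ip{\hat m_t}{\Phi_{p_t}(s,a)}/H\}$.
\end{enumerate}
If the procedure has not stopped, return $p_{T+1}$.

This kind of update is standard in boosting and multicalibration (Trevisan \textit{et al.}\ \cite{ttv}, H\'ebert-Johnson \textit{et al.}\ \cite{hkrr}). Related procedures have been used to make sequence models indistinguishable from data by Cao and Vempala \cite{cao} and Farina and Perdomo \cite{farina}. Polynomial kernels were used to trade time against approximation factor for halfspaces by Birnbaum and Shalev-Shwartz \cite{birnbaum}. The new elements here are the damped score \eqref{eq:g} and the oracle inequality that it yields.

\begin{Theorem}\label{theo:main}
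Assume \eqref{eq:bounds}. For every law $P$ and every integer $K\ge1$, the SC estimator satisfies
\[
\hel^2(P,P_{\hat p})\le C\Bigl(1+\frac{\sqrt H}{K}\Bigr)\OPT+\varepsilon
\]
with probability at least $1-\delta$. The number of trajectories, the time needed to fit $\hat p$, and the time needed to evaluate $\hat p(\cdot|s)$ at any prefix are all at most
\[
(2\rho)^{CK}\operatorname{poly}\bigl(d,H,A,1/\varepsilon,\log(2/\delta)\bigr),
\]
where the polynomial does not depend on $K$.
\end{Theorem}

The proof, in Appendix \ref{app:main}, applies Theorem \ref{theo:oracle} with a squared Fej\'er polynomial as $w$.

\subsection{Sharpness}\label{subsec:sharp}

One may ask whether a better weight function, or further moment conditions of the same degree, would give a smaller factor. The next result shows that they would not. It is in the spirit of the lower bounds of Daniely \textit{et al.}\ \cite{daniely} for kernel methods.

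\begin{Theorem}\label{theo:sharp}
Let $1\le k\le\sqrt H/30$ be an integer. Take $\A=\{-1,1\}$, contexts $x\in[-1,1]$, $\phi(s,a)=xa$ and $\Theta=[-1,1]$. There are a law $P$ and a policy $p$, which ignores $x$, such that
\[
\OPT\le\frac{6k}{\sqrt H},\qquad\hel^2(P,P_p)\ge\frac1{20},
\]
and $\E_PR_p(g)=0$ whenever $g$ is a polynomial in $x$ of degree at most $k$, with coefficients that depend arbitrarily on the tokens.
\end{Theorem}

See Appendix \ref{app:sharp} for the construction. For this policy, the coordinates of $\Phi_p$ are polynomials in $x$ of degree at most $8K$. Taking $k=8K\le\sqrt H/30$, we obtain an exact solution of \eqref{eq:esteq} whose error is at least $\sqrt H/(960K)$ times $\OPT$. Hence, the order in Theorem \ref{theo:main} is the best that the estimating equation can guarantee. This is a statement about moment conditions, not a computational lower bound.

\section{Examples}\label{sec:examples}

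\begin{Ex}\label{ex:standard}
Let $\rho=d$ and $B=1$, so that the constant $C$ in Theorem \ref{theo:main} is universal. Given $c_*>0$, choose $K=\lceil2C/c_*\rceil$. The factor is then at most $c_*\sqrt H$ for all $H\ge4C^2/c_*^2$. The running time is polynomial in $d$, $H$, $A$ and $1/\varepsilon$, with an exponent that depends only on $c_*$. In particular, $c_*=c_0$ gives a single polynomial-time estimator that meets the specification \eqref{eq:barrier} for all large $H$. No proper estimator can do so, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

More generally, for $0\le\beta\le1/2$, the choice $K=\lceil H^{1/2-\beta}\rceil$ gives the factor $O(H^\beta)$ in time $\exp\{O(H^{1/2-\beta}\log(2d))\}$ times a polynomial. The kernel relaxation of \cite{rohatgi} needs $K$ of order $H^{1-\beta}$ for the same guarantee. At $\beta=0$, error amplification is removed altogether, at a cost that is subexponential in $H$ when $d$ is polynomial in $H$. Table \ref{tab:compare} summarises the comparison.
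\end{Ex}

\begin{table}[ht]
\centering
\caption{Approximation factors in the setting of Example \ref{ex:standard}}\label{tab:compare}
\begin{tabular}{lllll}
\hline
Estimator & Output & Tokens & Order of factor & Polynomial time\\
\hline
Robustified ML \cite{rohatgi} & proper & any & $H$, up to logarithms & yes\\
Kernel relaxation \cite{rohatgi} & improper & binary & $\lceil H/K\rceil$ & for fixed $K$\\
Filtered gradient \cite{jiang} & proper & binary & $\min\{d,\sqrt H\}$ & yes\\
SC & improper & any & $1+\sqrt H/K$ & for fixed $K$\\
\hline
\end{tabular}
\end{table}

\begin{Ex}\label{ex:bounded}
Suppose that $\rho$ and $B$ are constants, while $d$ is arbitrary. The cost of the parameter $K$ is then only $e^{O(K)}$. With $K=\lceil\log(2H)\rceil$, the SC estimator runs in polynomial time and has factor $O(1+\sqrt H/\log(2H))$, which is $o(\sqrt H)$. With $K=\lceil\sqrt H\rceil$, it has a constant factor and runs in time $e^{O(\sqrt H)}$ times a polynomial.
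\end{Ex}

\section{Concluding remarks}\label{sec:conclusion}

The square-root threshold for misspecified autoregressive linear models is a consequence of requiring a proper output. Without that requirement, every fixed multiple of $\sqrt H$ can be beaten in polynomial time, for any vocabulary. The estimator that achieves this uses only next-token updates, and never optimises over $\Theta$.

We have not determined the optimal exponent of $H$ for polynomial-time improper estimation. Our result does not give a factor $H^{1/2-\alpha}$ in polynomial time for any fixed $\alpha>0$, and the hardness result of Rohatgi \textit{et al.}\ \cite{rohatgi} does not exclude one. By Theorem \ref{theo:sharp}, such a factor cannot be certified by polynomial moment conditions of bounded degree alone. Further, the sample size of the SC estimator grows with $K$ like its running time. Even for fixed $K$, it is a much larger polynomial than that of the proper estimator in \cite{jiang}, and we have made no attempt to reduce it.

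\appendix
\section{Appendix}

\subsection{Two lemmas}\label{app:lemmas}

Let $p$ and $\pi$ be as in Section \ref{subsec:calibration}. At a prefix $s$, write
\[
\kappa(s)=\sum_{a}\bigl(\pi(a|s)-p(a|s)\bigr)\Delta(s,a),\qquad
e(s)=\sum_a\Bigl(\sqrt{\pi(a|s)}-\sqrt{p(a|s)}\Bigr)^2.
\]

\begin{Lemma}\label{lem:onestep}
At every prefix,
\[
e\le\kappa,\qquad cv\le\kappa\le Cv,\qquad\Var_\pi\Delta\le Cv,\qquad\Var_p\Delta\le2v.
\]
\end{Lemma}

\begin{proof}
We suppress $s$. Since $|z|\le B$, we have $e^{-2B}\le A\pi(a)\le e^{2B}$. Hence,
\begin{equation}\label{eq:dom}
p\le2\nu,\qquad\pi+p\le2e^{2B}\nu,\qquad\nu\le e^{2B}\max(\pi,p).
\end{equation}
The first two of these inequalities give the bounds on the variances.

Put $\Delta_0(a)=\log(A\pi(a))-\ell(a)$. It differs from $\Delta$ by a constant, so $\kappa=\sum_a(\pi-p)\Delta_0$. The interval that defines $\ell$ contains $\log(A\pi(a))$ in its interior. Therefore, $\Delta_0$ has the sign of $\pi-p$, and
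\[
|\Delta_0|\le\min\{|\log(\pi/p)|,\,4B+1\}.
\]
If $\ell(a)=\log(Ap(a))$, the corresponding term of $\kappa$ is $(\pi-p)\log(\pi/p)\ge(\sqrt\pi-\sqrt p)^2$. Otherwise $|\Delta_0(a)|\ge1$, and the term is at least $|\pi-p|\ge(\sqrt\pi-\sqrt p)^2$. This proves $e\le\kappa$.

Next,
\[
|\pi-p|\ge\max(\pi,p)\bigl(1-e^{-|\Delta_0|}\bigr)\ge\max(\pi,p)\frac{|\Delta_0|}{4B+2}.
\]
Together with \eqref{eq:dom}, this gives $\kappa\ge c\sum_a\nu\Delta_0^2\ge cv$.

Finally, $(\pi-p)^2\le2(\pi+p)(\sqrt\pi-\sqrt p)^2$. Centring $\Delta$ under $\nu$, the Cauchy--Schwarz inequality and \eqref{eq:dom} yield
\[
\kappa^2\le v\sum_a\frac{(\pi-p)^2}{\nu}\le4e^{2B}\,v\,e(s)\le4e^{2B}v\kappa.\qedhere
\]
\end{proof}

The second lemma is a capped form of the familiar subadditivity of the squared Hellinger distance; see Foster \textit{et al.}\ \cite{fkqr} for a related inequality.

\begin{Lemma}\label{lem:capped}
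With $\Lambda=\sum_{h=1}^He(s_h)$, we have $\hel^2(P_\pi,P_p)\le34\,\E_{P_\pi}\min(1,\Lambda)$.
\end{Lemma}

\begin{proof}
All expectations are under $P_\pi$. Let $N_h=\prod_{j\le h}\{p(a_j|s_j)/\pi(a_j|s_j)\}^{1/2}$, with $N_0=1$. Then $N_h^2$ is a martingale with mean one, and $\E(N_h\mid s_h)=N_{h-1}(1-e(s_h)/2)$.

Let $\tau$ be the first $h$ such that $N_h>2$ or $\sum_{j\le h}e(s_j)>1$, and let $\tau=H$ if there is none. For $h\le\tau$ we have $N_{h-1}\le2$. Since $e(s)\le2$, we also have $\sum_{h\le\tau}e(s_h)\le\min(3,\Lambda)$. By optional stopping,
\[
J:=\E(1-N_\tau)^2=2-2\E N_\tau=\E\sum_{h\le\tau}N_{h-1}e(s_h)\le6\,\E\min(1,\Lambda).
\]
On the event $\{\tau<H\}$, either $N_\tau>2$, in which case $N_\tau\le2(1-N_\tau)^2$, or $N_\tau\le2$ and $\Lambda>1$. As $N_H\ge0$, it follows that
\[
\hel^2(P_\pi,P_p)=2-2\E N_H\le J+2\E\bigl(N_\tau1_{\{\tau<H\}}\bigr)\le5J+4P_\pi(\Lambda>1).
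\]
The claim follows from $P_\pi(\Lambda>1)\le\E\min(1,\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:oracle}}\label{app:oracle}

Write $\eta=\hel^2(P,P_\pi)$ and $Z=Z_H$, and define
\[
D=\sum_{h=1}^HW_h\kappa(s_h),\qquad M=Z-D.
\]
All these variables are bounded, and $D\ge0$ by Lemma \ref{lem:onestep}.

We first establish two bounds that hold on every trajectory. The function $\bar w(V)=\min\{1,(b^2/V)^2\}$ is non-increasing and dominates $w$. For $t\in[V_{h-1},V_h]$, we have $V_{h-1}\ge(t-b^2)_+$, because $v\le\bar v\le b^2$. Hence,
\[
\sum_hW_hv(s_h)\le\int_0^\infty\bar w\bigl((t-b^2)_+\bigr)\,\mathrm{d}t=3b^2,
\]
and Lemma \ref{lem:onestep} gives
\begin{equation}\label{eq:Dupper}
D\le Cb^2.
\end{equation}
If $V_H\le1$, all the weights are at least $1/2$, so $D\ge\frac12\sum_h\kappa(s_h)\ge\Lambda/2$. Otherwise, let $h_0$ be the first index with $V_{h_0}>1$. The weights up to and including $h_0$ are at least $1/2$, so $D\ge cV_{h_0}/2\ge c/2$. In both cases,
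\begin{equation}\label{eq:Dlower}
\min(1,\Lambda)\le C\min(1,D).
\end{equation}

We turn to second moments. Under $P_\pi$, the conditional mean of $\xi(s_h,a_h)$ given $s_h$ is $\kappa(s_h)$. Thus, $M$ is a sum of martingale differences. Using $W_h^2\le W_h$ and Lemma \ref{lem:onestep}, we obtain
\begin{equation}\label{eq:M}
\E_{P_\pi}M=0,\qquad
\E_{P_\pi}M^2=\E_{P_\pi}\sum_hW_h^2\Var_{\pi(\cdot|s_h)}\Delta\le C\,\E_{P_\pi}D.
\end{equation}
Since $\xi(s,\cdot)$ is centred under $p(\cdot|s)$, and $g(s_h,a_h)=Z_h$, the two residuals telescope:
\[
R_p(g)=Z,\qquad R_p(g^2)=Z^2-\sum_hW_h^2\Var_{p(\cdot|s_h)}\Delta.
\]
The assumptions of the theorem and Lemma \ref{lem:onestep} therefore imply
\begin{equation}\label{eq:Z}
\E_PZ\le\zeta,\qquad\E_PZ^2\le\zeta+C\,\E_PD.
\end{equation}

Let $f$ and $f_\pi$ be the densities of $P$ and $P_\pi$ with respect to the product of $\mu$ and counting measure, and define
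\[
Y=\int D\sqrt{ff_\pi}.
\]
Pointwise, we have
\begin{equation}\label{eq:max}
\max(f,f_\pi)\le2\sqrt{ff_\pi}+2(\sqrt f-\sqrt{f_\pi})^2.
\end{equation}
By \eqref{eq:Dupper}, both $\E_PD$ and $\E_{P_\pi}D$ are thus at most $2Y+Cb^2\eta$. Further, $D=Z-M$ and $\int Mf_\pi=0$, so that
\[
Y=\E_PZ-\int Z\sqrt f\,(\sqrt f-\sqrt{f_\pi})-\int M\sqrt{f_\pi}\,(\sqrt f-\sqrt{f_\pi}).
\]
The Cauchy--Schwarz inequality, \eqref{eq:M} and \eqref{eq:Z} now give
\[
Y\le\zeta+\sqrt\eta\Bigl(\sqrt{\E_PZ^2}+\sqrt{\E_{P_\pi}M^2}\Bigr)
\le\zeta+C\sqrt{\eta\,(\zeta+Y+b^2\eta)}.
\]
The right-hand side is at most $Y/2+C(\zeta+\eta+b\eta)$. As $b\ge1$, we conclude that
\[
Y\le C(b\eta+\zeta).
\]

A second application of \eqref{eq:max} shows that $\E_{P_\pi}\min(1,D)\le2Y+2\eta$. By \eqref{eq:Dlower} and Lemma \ref{lem:capped}, $\hel^2(P_\pi,P_p)\le C(b\eta+\zeta)$. The theorem follows from $\hel^2(P,P_p)\le2\eta+2\hel^2(P_\pi,P_p)$. \qed

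\subsection{Proof of Theorem \ref{theo:main}}\label{app:main}

\paragraph{The weight function.}
Let $T_K$ be the Chebyshev polynomial of the first kind, and define
\[
F(u)=\frac{1-T_K(1-2u)}{2K^2u},
\]
which is a polynomial of degree $K-1$. For $u=\sin^2\alpha$,
\[
F(u)=\frac{\sin^2(K\alpha)}{K^2\sin^2\alpha}=\frac1{K^2}\sum_{|j|<K}(K-|j|)\cos(2j\alpha).
\]
As $\cos(2j\alpha)\ge1-2j^2u$, it follows that, on $[0,1]$,
\[
\max(0,1-2K^2u)\le F(u)\le\min\{1,1/(K^2u)\}.
\]
Put
\[
\bar V=\bar v(H+8K^2),\qquad b^2=\bar V/K^2,\qquad w(V)=F(V/\bar V)^2.
\]
If $V\le1$, then $V/\bar V\le1/(8K^2)$ and $w(V)\ge9/16$. Hence, Condition \ref{cond:weight} holds, with $b\le C(1+\sqrt H/K)$.

The zeros of $T_K(1-2u)$ are positive, so its coefficients alternate in sign, and their absolute values sum to $T_K(3)\le6^K$. Writing $F(u)^2=\sum_{j=0}^{2K-2}c_ju^j$, we therefore have $\sum_j|c_j|\le36^K$.

\paragraph{The estimating equation controls all competitors.}
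Fix a policy $p$ and $\theta\in\Theta$. Take $z=\ip{\theta}{\phi}$ in Section \ref{subsec:calibration}, and let $\vartheta=\sqrt2\,(\theta,2B+1)$. Then $\|\vartheta\|\le r$, and
\[
\Delta=\ip{\vartheta}{\psi},\qquad\xi=\ip{\vartheta}{\bar\psi},\qquad V_{h-1}=H\ip{\vartheta\vartheta^T}{S_h}.
\]
Define
\[
u_\theta=\bigoplus_{j=0}^{2K-2}c_j(H/\bar V)^j\,(\vartheta\vartheta^T)^{\otimes j}\otimes\vartheta.
\]
Since $H\le\bar V$ and $r\ge1$, we have $\|u_\theta\|\le36^Kr^{4K}=U$. By construction, $\ip{u_\theta}{\Xi(s_h,a)}=W_h\xi(s_h,a)$. The function in \eqref{eq:g} is thus $g=\ip{u_\theta}{G}$, and
\[
g=\sqrt2\,L\ip{(u_\theta,0)}{\Phi_p},\qquad g^2=\sqrt2\,L^2\ip{(0,u_\theta^{\otimes2})}{\Phi_p}.
\]
Consequently, both $|\E_PR_p(g)|$ and $|\E_PR_p(g^2)|$ are at most $\sqrt2L^2U^2\|m(p)\|$. If $\|m(p)\|\le4\gamma$, this bound is below $\varepsilon/C_1$, by \eqref{eq:tuning}. Theorem \ref{theo:oracle} then applies to every $\theta\in\Theta$, and taking the infimum gives
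\begin{equation}\label{eq:final}
\hel^2(P,P_p)\le C_1b\,\OPT+\varepsilon.
\end{equation}

\paragraph{Termination.}
Condition on the stages before stage $t$, and write $m_t=m(p_t)$. The vector $\hat m_t$ is an average of $n$ independent vectors with mean $m_t$ and norm at most $2H$. Hence, $\E\|\hat m_t-m_t\|\le2H/\sqrt n\le\gamma/2$. Replacing one trajectory changes $\|\hat m_t-m_t\|$ by at most $4H/n$. By the bounded differences inequality,
\[
\Pr(\|\hat m_t-m_t\|>\gamma)\le\exp\{-n\gamma^2/(32H^2)\}\le\delta/(T+1).
\]
With probability at least $1-\delta$, we thus have $\|\hat m_t-m_t\|\le\gamma$ at every stage that is carried out. We work on this event.

Let $\mathcal L(p)=-\E_P\sum_h\log p(a_h|s_h)$. It is non-negative, and $\mathcal L(p_0)=H\log A$. The exponent $q_t(s,a)=\ip{\hat m_t}{\Phi_{p_t}(s,a)}/H$ satisfies $|q_t|\le\|\hat m_t\|/H$. By Hoeffding's lemma,
\[
\log\sum_ap_t(a|s)e^{q_t(s,a)}\le\sum_ap_t(a|s)q_t(s,a)+\frac{\|\hat m_t\|^2}{2H^2}.
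\]
Summing over the $H$ steps and taking expectations under $P$, we find
\[
\mathcal L(p_{t+1})-\mathcal L(p_t)\le-\frac{\ip{\hat m_t}{m_t}}{H}+\frac{\|\hat m_t\|^2}{2H}.
\]
An update takes place only if $\|\hat m_t\|>3\gamma$, and then $\ip{\hat m_t}{m_t}\ge\frac23\|\hat m_t\|^2$. Each update therefore lowers $\mathcal L$ by more than $3\gamma^2/(2H)$. By the choice of $T$, there cannot be $T+1$ updates. The procedure stops at some stage $t\le T$, where $\|m(\hat p)\|\le4\gamma$. Now \eqref{eq:final} gives the error bound of the theorem.

\paragraph{Computation.}
By \eqref{eq:tuning}, both $T$ and $n$ are at most $(2\rho)^{CK}$ times a polynomial in $H$, $\log A$, $1/\varepsilon$ and $\log(2/\delta)$. So is the sample size $(T+1)n$.

The tensors in \eqref{eq:features} need not be formed. For two prefix--token pairs, the second marked by a prime,
\[
\ip{\Xi}{\Xi'}=\ip{\bar\psi}{\bar\psi'}\sum_{j=0}^{2K-2}\ip{S}{S'}^j,\qquad
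\ip{\Phi_p}{\Phi_p'}=\frac12\Bigl(\frac{\ip{G}{G'}}{L^2}+\frac{\ip{G}{G'}^2}{L^4}\Bigr),
\]
and $\ip{G}{G'}$ is a sum of at most $H^2$ terms of the first kind. The vector $\hat m_t$ is a linear combination of at most $nHA$ values of $\Phi_{p_t}$. We store the coefficients, together with the quantities $S$ and $\bar\psi$ along the corresponding training trajectories. This determines $\|\hat m_t\|$.

To evaluate the policies along a given sequence, compute the table of $p_t(a|s_h)$, for all $h$ and $a$, in increasing order of $t$. The table for $p_t$ determines $S$ and $\bar\psi$ along the sequence. The formulae above then give the table for $p_{t+1}$, with a number of operations that is polynomial in $n,H,A,d$ and $K$. Each table is computed once. Evaluating $\hat p$, and hence also fitting it, therefore takes time polynomial in $T,n,H,A,d$ and $K$. This is the stated bound. \qed

\subsection{Proof of Theorem \ref{theo:sharp}}\label{app:sharp}

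Put $t=2/\sqrt H\le1/15$. For a polynomial $f$ of degree at most $k$, Bernstein's inequality states that $|f'(x)|\le k\|f\|_\infty/\sqrt{1-x^2}$, the norm being taken over $[-1,1]$. Hence, $|f(t)-f(-t)|\le3kt\|f\|_\infty$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\lambda=\lambda_+-\lambda_-$ on $[-1,1]$ such that
\[
\int f\,\mathrm{d}\lambda=f(t)-f(-t)\quad\text{for all such }f,\qquad\|\lambda\|\le3kt=\frac{6k}{\sqrt H}\le\frac15.
\]
Let $(x,y)$ have the law
\[
\frac{\delta_{(t,1)}+\delta_{(-t,-1)}+\lambda_+\otimes\delta_{-1}+\lambda_-\otimes\delta_1}{2+\|\lambda\|}.
\]
Then $\E\{yf(x)\}=0$ for every polynomial $f$ of degree at most $k$.

For $y=\pm1$, let $Q_y$ be the law of $H$ independent tokens with probabilities $e^{tya}/(2\cosh t)$. Define $P$ by drawing $(x,y)$, drawing the tokens from $Q_y$, and discarding $y$. Let $p$ be the policy that generates the mixture $\bar Q=(Q_1+Q_{-1})/2$, regardless of $x$.

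We have $Q_y=\bar Q+y(Q_1-Q_{-1})/2$. Therefore, $P$ and $P_p$ give the same expectation to every polynomial in $x$ of degree at most $k$ with coefficients depending on the tokens. For $g$ as in the theorem, $R_p(g)$ is of this form, and it has mean zero under $P_p$. Thus, $\E_PR_p(g)=0$.

For $\theta=1$, the policy $\pi_\theta$ generates $Q_{\pm1}$ in the context $\pm t$. The laws $P$ and $P_{\pi_1}$ consequently share a component of mass $2/(2+\|\lambda\|)$. The squared Hellinger distance is bounded by the $L^1$ distance, so
\[
\OPT\le\frac{2\|\lambda\|}{2+\|\lambda\|}\le\frac{6k}{\sqrt H}.
\]

Finally, consider the statistic $X=\sgn(x)\sgn(\sum_ha_h)$. By symmetry, $\E_{P_p}X=0$. Under $Q_1$, the sum of the tokens has mean $H\tanh t\ge1.8\sqrt H$. By Hoeffding's inequality, it is non-positive with probability at most $e^{-1.62}<1/5$. The same holds for the negative of the sum under $Q_{-1}$. Hence,
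\[
\E_PX\ge\frac{2\cdot\frac35-\|\lambda\|}{2+\|\lambda\|}\ge\frac5{11}.
\]
Since $|X|\le1$, the $L^1$ distance between $P$ and $P_p$ is at least $5/11$. It is also at most $2\hel(P,P_p)$, so $\hel^2(P,P_p)\ge(5/22)^2>1/20$. \qed

\end{document}
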